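\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,xspace}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\OPT}{\ensuremath{\textnormal{\textsc{Opt}}}\xspace}
\newcommand{\ALG}{\ensuremath{\textnormal{\textsc{Alg}}}\xspace}
\newcommand{\CONN}{\ensuremath{\textnormal{\textsc{Conn}}}\xspace}
\newcommand{\CREP}{\ensuremath{\textnormal{\textsc{Crep}}}\xspace}
\newcommand{\eps}{\epsilon}
\newcommand{\A}{\mathcal{A}}
\newcommand{\set}{\mathcal{S}}

\title{A Short Proof for Dynamic Balanced Graph Partitioning}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In dynamic balanced graph partitioning, an online algorithm distributes
communicating nodes over $\ell$ clusters of size $k$, and pays for inter-cluster
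requests and for migrations. The main result of Avin, Bienkowski, Loukas, Pacut,
and Schmid is a deterministic competitive ratio of $O((1+1/\eps)\cdot k\log k)$
with clusters enlarged by a factor of $2+\eps$. We give a short, self-contained
proof of a stronger guarantee: a factor of $2$ suffices for a ratio of
$33\,k\log k$. The proof divides time into phases separately for each cluster of
the offline optimum, and consists of three elementary lemmas.

Our algorithm differs from their algorithm \CREP, and some change is necessary:
we show that \CREP, as specified, can have ratio $\Omega(k^2)$. After a one-line
correction, our argument gives the claimed bound for \CREP too.
\end{abstract}

\section{Introduction}

Processes that communicate often should share a server, but communication
patterns drift and moving a process is expensive. Avin et al.~\cite{ABLPS}
modeled this tension as an online version of balanced graph partitioning. They
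showed that no deterministic algorithm beats the ratio $k$, the size of a
cluster, unless it can place all nodes in one cluster. Their main theorem comes
within a logarithmic factor of this bound, whatever the number of clusters. This
paper gives a simpler proof of that upper bound.

\subsection{The Model}

An instance of \emph{Balanced RePartitioning} (BRP) has $n=k\cdot\ell$ nodes and
$\ell$ clusters, each initially holding $k\ge2$ nodes. The input $\sigma$ is a
sequence of requests, one per step, each naming two nodes. A request costs $1$
if its nodes are in different clusters (we then call it \emph{paid}) and $0$
otherwise. Before a request, an algorithm may migrate nodes, at an integer cost
$\alpha\ge1$ per node. Our online algorithms are described as migrating right
after a request, which is the same as migrating before the next one.

The offline optimum \OPT keeps exactly $k$ nodes in each cluster. An online
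algorithm with \emph{augmentation} $\delta$ may keep up to $\delta\cdot k$. It
is \emph{$\rho$-competitive} if $\ALG(\sigma)\le\rho\cdot\OPT(\sigma)+\beta$ for
all $\sigma$, with $\beta$ independent of $\sigma$. Logarithms are binary.

\subsection{Our Contributions}

\begin{description}
\item[A Short Proof:] In Section~\ref{sec:conn}, we show that a deterministic
algorithm \CONN with augmentation $2$ is $33\,k\log k$-competitive for all
$k$, $\ell$ and $\alpha$. This implies the guarantee of~\cite{ABLPS}, a ratio of
$O((1+1/\eps)\cdot k\log k)$ with augmentation $2+\eps$, for every $\eps>0$.

The analysis in~\cite{ABLPS} follows the components of the online algorithm. It
builds their merge trees, groups components into bundles, and telescopes a lower
bound along each tree. We follow the clusters of \OPT instead. Each of them is a
set of only $k$ nodes, and the cost of \CONN on such a set is easy to count. One
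quadratic potential handles all capacity constraints and removes $\eps$.

\item[The Original Algorithm:] The theorem in~\cite{ABLPS} is stated for a
specific algorithm, \CREP. In Section~\ref{sec:crep}, we show that in this
literal form it fails for large $\alpha$, as \CREP retains some outdated
requests. We then prove the stated bound for \CREP with these requests erased.
Section~\ref{sec:conn} does not depend on this part.
\end{description}

\section{Related Work}

The closest work is that of Avin et al.~\cite{ABLPS} and of Forner, R\"acke, and
Schmid~\cite{FRS}. From the former we take the outline of the algorithm: group
nodes into components, move smaller components to larger ones, dissolve
components exceeding $k$ nodes, and use a lightly loaded cluster when space runs
out. The latter obtain the ratio $O(k\log k)$ in polynomial time by forming
components according to connectivity rather than density, and we adopt this
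idea. As we recall their paper, it also erases the edges leaving a dissolved
component, charges these edges to \OPT by a separate argument, and reserves spare
room for each component. We claim no novelty for the erasing rule. Our analysis
needs neither the separate charge nor the reservations.

Three of our tools are classical. The doubling argument is that of union by size,
and the sum of squared loads is a standard potential in load balancing. The
induction in Lemma~\ref{lem:phase} is the one that bounds the number of edges in
a graph with no $\alpha$-edge-connected subgraph (see, e.g.,~\cite{BK}). What we
add is the per-cluster phase analysis and, to our knowledge, the bound for
augmentation $2$ and the example of Section~\ref{sec:example}.

With less augmentation, the known bounds depend on $\ell$. Rajaraman and
Wasim~\cite{RW} achieve $O(k\ell\log k)$ with augmentation $1+\eps$, and without
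augmentation there is a deterministic lower bound of $\Omega(k\ell)$~\cite{PPS}.
Better ratios are known for restricted inputs, such as perfectly partitionable
request graphs~\cite{HNRS,RSZ} and, using randomization, ring
demands~\cite{BBET}.

\section{Algorithm \textsc{Conn}}
\label{sec:conn}

\subsection{Algorithm Definition}

After serving a request, \CONN first updates a partition of the nodes into
components and then updates their placement. At the end of every step, each
component has at most $k$ nodes and lies within one cluster, and each cluster has
\emph{load} (number of nodes) at most $2k$.

\subsubsection{Stage 1: Maintaining Components}

\CONN stores requests as edges of a multigraph $G$, which initially has no edges.
A non-empty set of nodes is \emph{cohesive} if, however it is divided into two
non-empty parts, at least $\alpha$ edges of $G$ run between the parts. Singletons
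are cohesive. The union of two intersecting cohesive sets is cohesive, since any
division of the union divides one of them. Hence the maximal cohesive sets
partition the nodes; these are the \emph{components}.

After serving $(x,y)$, \CONN adds this edge to $G$. Let $C$ be the component of
$x$ after the addition. Cohesive sets stay cohesive, and every newly cohesive set
contains $x$. Thus $C$ is a union of old components and no other component
changes.

If $|C|>k$, then \CONN \emph{splits} $C$: it deletes every edge with at least one
endpoint in $C$. This turns the nodes of $C$ into singleton components and leaves
the other components as they are.

\subsubsection{Stage 2: Assigning Components to Clusters}

If $C$ was split, no node moves. Otherwise, \CONN does the following.
\begin{enumerate}
\item \emph{Gathering.} Move all nodes of $C$ to the cluster of a largest old
component contained in $C$.
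\item \emph{Eviction.} While some cluster has load above $2k$, move its smallest
component to a cluster of minimum load.
\end{enumerate}
A \emph{move} is a transfer of one node to another cluster. The intermediate
placements are only computed: \CONN migrates directly to the final one, paying at
most $\alpha$ per move.

\subsection{Analysis: Structural Properties}

We first show that the algorithm is well defined and that evictions are cheap.

\begin{lemma}
\label{lem:evict}
The eviction loop always terminates. On any input, there are at most $9$ times as
many eviction moves as gathering moves.
\end{lemma}

\begin{proof}
Let $\Phi$ be the sum of the squared loads. Initially all loads are equal, so
$\Phi$ never falls below its initial value. Transferring $s$ nodes from a cluster
of load $a$ to another cluster of load $b$ changes $\Phi$ by $2s\cdot(b+s-a)$.

For a gathering move, $s=1\le a$ and $b<3k$, so $\Phi$ grows by less than $6k$.
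For an eviction, $a>2k$, so the cluster holds at least three components and
$s\le a/3$. The average load is $k$, so $b\le k$. Hence
$b+s-a\le k-2a/3<-k/3$, and $\Phi$ drops by more than $2k/3$ per evicted node.
Both claims follow.
\end{proof}

\subsection{Analysis: Overview}

Fix an input $\sigma$. For a cluster $V$ of \OPT, let $V_t$ be the set of $k$
nodes that it holds when request $t$ is served. A split of $C$ in step $t$
\emph{hits} $V$ if $C\cap V_t\ne\emptyset$. We divide the steps into \emph{phases
of $V$}: a phase ends with step $t$ if a split in step $t$ hits $V$, if
$V_{t+1}\ne V_t$, or if $t$ is the last step.

Thus, during a phase, $V$ holds a fixed set of nodes, and none of them takes part
in a split before the last step of the phase. Let $N$ be the total number of
phases of all $\ell$ clusters. We show that \OPT pays $\Omega(\alpha)$ per phase
on average, while \CONN pays $O(\alpha\cdot k\log k)$.

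\subsection{Analysis: Lower Bound on OPT}

\begin{lemma}
\label{lem:opt}
$N\le\ell+3\cdot\OPT(\sigma)/\alpha$.
\end{lemma}

\begin{proof}
If $V_{t+1}\ne V_t$, then \OPT migrates a node into $V$. This ends at most
$\OPT(\sigma)/\alpha$ phases, and the end of the input ends $\ell$ phases. It
remains to show that there are at most $2\cdot\OPT(\sigma)/\alpha$ hits.

Consider a split of $C$ in step $t$. The \emph{life} of a node of $C$ consists of
the steps after its previous split (from step $1$, if there was none) up to and
including $t$. The split \emph{owns} the migrations that \OPT applies to nodes of
$C$ during their lives, and the requests that it deletes from within $C$. No
migration or request has two owners. As a split deletes all incident edges, each
owned request was issued during the lives of both its endpoints.

Each migration of \OPT, and each request paid by \OPT, involves exactly two
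clusters. So it suffices to show that a split hitting $V$ owns cost at least
$\alpha$ involving $V$. This is clear if an owned migration enters or leaves $V$.
Otherwise, the nodes of $C\cap V_t$ were in $V$ throughout their lives, and the
nodes of $C\setminus V_t$ were outside $V$ throughout theirs. The first set is
non-empty because the split hits $V$, and the second because $|C|>k$. Since $C$
is cohesive, at least $\alpha$ owned requests join the two sets. Each of them had
exactly one endpoint in $V$ when it was issued, so \OPT paid for it.
\end{proof}

\subsection{Analysis: Upper Bound on CONN}

\begin{lemma}
\label{lem:phase}
Fix a phase of a cluster of \OPT, and let $U$ be the set of nodes that it holds.
During this phase,
\begin{enumerate}
\item[(a)] \CONN pays for at most $\alpha\cdot(k-1)$ requests with both endpoints
in $U$;
\item[(b)] the nodes of $U$ make at most $k\log k$ gathering moves.
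\end{enumerate}
\end{lemma}

\begin{proof}
For (a), we show by induction on $|W|$ that, for every non-empty $W\subseteq U$,
\CONN pays for at most $\alpha\cdot(|W|-1)$ requests of the phase within $W$. If
it pays for none, we are done. Otherwise, consider the moment just before the
last such paid request. Its endpoints lie in different components, so $W$ is not
cohesive: it divides into non-empty parts $W_1,W_2$ joined by at most $\alpha-1$
edges. All earlier requests of the phase within $W$ are still in $G$. Hence at
most $\alpha$ paid requests of the phase join $W_1$ and $W_2$, and the total is
at most $\alpha+\alpha\cdot(|W_1|-1)+\alpha\cdot(|W_2|-1)=\alpha\cdot(|W|-1)$.

For (b), a gathering move of a node at least doubles the size of its component,
to at most $k$. Only a split can shrink this component, and that would end the
phase. So each of the $k$ nodes makes at most $\log k$ gathering moves.
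\end{proof}

\subsection{Analysis: Competitive Ratio}

\begin{theorem}
\label{thm:main}
With augmentation $2$, for every input $\sigma$,
\[
  \CONN(\sigma)\le 33\,k\log k\cdot\OPT(\sigma)+11\,\alpha\,\ell\,k\log k .
\]
\end{theorem}

\begin{proof}
A request paid by \CONN is either paid by \OPT too, or lies within a cluster of
\OPT and is counted in Lemma~\ref{lem:phase}(a). Every gathering move is counted
in Lemma~\ref{lem:phase}(b), and by Lemma~\ref{lem:evict} the number of all moves
is at most $10$ times the number of gathering moves. Therefore,
\[
  \CONN(\sigma)\le\OPT(\sigma)+N\cdot\alpha\cdot(k-1+10\,k\log k).
\]
Substituting Lemma~\ref{lem:opt} and using $\log k\ge1$ gives the claim.
\end{proof}

\section{Algorithm \textsc{Crep} Revisited}
\label{sec:crep}

We recall the rules of \CREP from Section~4 of~\cite{ABLPS}. It uses augmentation
$2+\eps$, where $1/k\le\eps\le2$ (any further space is ignored). It keeps
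components, initially singletons, and weights on node pairs, initially zero. For
a set $\set$ of components, let $w(\set)$ be the total weight between them. The
set is \emph{mergeable} if $|\set|\ge2$ and $w(\set)\ge\alpha\cdot(|\set|-1)$.

After a paid request $(x,y)$, \CREP increments $w(x,y)$. If mergeable sets exist,
it merges one of maximum cardinality and zeroes the weights inside its union. A
union of more than $k$ nodes is split into singletons, and nothing moves.
Otherwise, the components are joined two at a time. If the two are in different
clusters, the smaller (either one, in a tie) moves to the cluster of the larger
if it fits there. If it does not fit, both move to a cluster of load at most $k$.

\subsection{A Lower Bound for the Original Rules}
\label{sec:example}

Under these rules, weights leaving a split component survive the split. The lower
bound on \OPT in~\cite{ABLPS} assumes that a merge is supported only by requests
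issued after the merged components were created, and surviving weights violate
this. The next example shows that the bound itself is affected.

\begin{proposition}
\label{prop:example}
Let $k\ge3$ be odd, $\alpha\ge k$ and $\ell=2$. Suppose that, when two singletons
are joined, \CREP moves the first endpoint of the request. Then its competitive
ratio is at least $(k-1)^2/5$.
\end{proposition}

\begin{proof}
Let the clusters initially be $\{x,p,a_1,\dots,a_{k-2}\}$ and
$\{y_1,\dots,y_k\}$. With only $2k$ nodes, every move fits. To \emph{pull} a node
$v$ is to repeat the request $(x,v)$ until $w(x,v)$ reaches $\alpha$. A
\emph{period} first requests each of $(x,y_1),\dots,(x,y_{k-1})$ exactly
$\alpha-1$ times. Then, for $j=1,\dots,(k-1)/2$, it pulls, in this order,
\[
  y_{2j-1},\,a_1,\dots,a_{k-2},\,p
  \qquad\text{and then}\qquad
  p,\,a_1,\dots,a_{k-2},\,y_{2j}.
\]
All positive weights are incident to $x$, and all but the one being pulled are
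below $\alpha$. So the only merges are those of a pulled singleton with the
component of $x$.

The first list moves $x$ and then all $a_i$ to the second cluster; pulling $p$
then creates a component of size $k+1$, which is split. The second list moves $x$
and all $a_i$ back, and pulling $y_{2j}$ causes another split. Each pulled node
is in the cluster opposite to $x$, so all requests are paid. After the period,
\CREP is in its initial state and has migrated $(k-1)^2$ nodes.

An offline algorithm swaps $x$ with $y_k$ at the start of the period and swaps
them back before the first pull. The only requests it pays for are the pulls of
$y_1,\dots,y_{k-1}$. Each is a single request, because the weight $\alpha-1$ has
survived all earlier splits. So it pays $4\alpha+k-1\le5\alpha$ per period,
against at least $(k-1)^2\cdot\alpha$ for \CREP. The period can be repeated
indefinitely.
\end{proof}

\subsection{An Upper Bound for the Corrected Rules}

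\begin{theorem}
\label{thm:crep}
Let \CREP also zero all weights incident to a component when it splits that
component. Then, with augmentation $2+\eps$, it is
$O((1+1/\eps)\cdot k\log k)$-competitive.
\end{theorem}

\begin{proof}
Let $G$ consist of the paid requests, with each split deleting all incident
edges. Weights between different components are then multiplicities in $G$. We
define phases as before and check the three lemmas.

First, no set is mergeable at the end of a step. Assume this for the previous
step, so that any set mergeable after the increment contains both endpoints of
the request. Suppose that $\A$ is merged into $C$. A set $\set$ mergeable right
after that must contain $C$. But then $\A\cup(\set\setminus\{C\})$ was mergeable
and larger than $\A$, a contradiction. A split preserves the property, as it
creates only components with no incident weight.

\emph{Lemma~\ref{lem:opt}.} Its proof needs only that a split set is cohesive,
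has more than $k$ nodes, and loses all incident edges. We show inductively that
all components are cohesive. A division of the union of $\A$ either divides an
old component, or divides $\A$ into $\A_1$ and $\A_2$. In the latter case,
$w(\A_i)\le\alpha\cdot(|\A_i|-1)$, as no set was mergeable before the increment.
So at least $w(\A)-w(\A_1)-w(\A_2)\ge\alpha$ edges cross.

\emph{Lemma~\ref{lem:phase}.} For (a), let $W$ meet $r\ge2$ components just before
its last paid request of the phase. They are not mergeable, so at most
$\alpha\cdot(r-1)$ paid requests of the phase, including the last, run between
the $r$ parts of $W$. By induction, at most $\alpha\cdot(|W|-r)$ lie within the
parts. For (b), count moves of the smaller component of a join as gathering
moves; the doubling argument is unchanged.

\emph{Lemma~\ref{lem:evict}.} Count moves of the larger component as evictions,
and perform them first. If the two sizes are $s'\le s$, then $s+s'\le k$, and the
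larger component goes from load $a>(2+\eps)k-s'$ to load $b\le k$. So
$b+s-a<-\eps k$, and $\Phi$ drops by more than $2\eps k$ per evicted node. Loads
are at most $4k$, so a gathering move adds at most $8k$. Hence the lemma holds
with $4/\eps$ in place of $9$.

The proof of Theorem~\ref{thm:main} now applies with $1+4/\eps$ in place of $10$.
\end{proof}

\section{Conclusion}

Accounting per cluster of the offline optimum yields a short proof that BRP
admits a deterministic $O(k\log k)$-competitive algorithm, already with
augmentation $2$. The logarithm enters only through the doubling argument in
Lemma~\ref{lem:phase}(b). A placement rule making $O(k)$ moves per phase on
average would match the lower bound of $k$; we do not know whether one exists.

\end{document}
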